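\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{Light fronts and the temperature of stationary black holes}
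\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that no stationary, asymptotically flat black hole satisfying the weak energy condition is hotter than the Schwarzschild black hole of the same area, and that equality characterizes Schwarzschild. Visser established this bound in 1992 for static, spherically symmetric spacetimes and conjectured it for non-symmetric, non-static ones. The matter is arbitrary, and rotation, ergoregions and further horizons are allowed. For axisymmetric black holes we obtain a stronger inequality between temperature, area and angular momentum. It is exact for Schwarzschild and in the extreme Kerr limit, and it shows that the temperature never exceeds that of the corresponding Kerr black hole by more than a factor $3\sqrt2/4$. We also give a sharp version with charge. All these results come from a sharp lower bound, valid in every dimension under the null energy condition, for the principal eigenvalue of the stability operator of the horizon.
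\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{stationary black hole} of dimension $n+1\ge4$ is a tuple $(\M,g,T,\xi,S)$, where $(\M,g)$ is a smooth, connected, oriented, globally hyperbolic spacetime, $T$ and $\xi$ are complete commuting Killing fields, and the following two conditions hold.
\begin{enumerate}[label=(\alph*)]
\item An open set $\E\subset\M$ is identified with $\R\times\{x\in\R^n:|x|>R_0\}$. On $\E$ the field $T=\partial_t$ is timelike and future-directed, and the components of $g$ tend to those of the Minkowski metric as $|x|\to\infty$. We call $\D=I^+(\E)\cap I^-(\E)$ the \emph{exterior}.
\item $S\subset\partial\D\cap I^+(\E)$ is a closed connected spacelike submanifold of codimension two, and $Z=\xi-T$ is tangent to $S$. The flow $\varphi_v$ of $\xi$ embeds $\R\times S$ as a null hypersurface $\Hor$, the \emph{horizon}. On $\Hor$ the field $\xi$ is null and future-directed, and
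\[
\nabla_\xi\xi=\kappa\,\xi\qquad\text{for a constant }\kappa>0 .
\]
\end{enumerate}
This is the usual setting of black hole thermodynamics. One has $Z=0$ for a non-rotating horizon, and $Z=\Omega\Phi$ for a horizon rotating with angular velocity $\Omega$ along an axial Killing field $\Phi$. The event horizon may have other components, about which nothing is assumed. The constant $\kappa$ is the \emph{surface gravity}, and $T_H=\kappa/2\pi$ is the \emph{Hawking temperature}. The \emph{area radius} $r$ is defined by $|S|=|\Sph^{n-1}|\,r^{n-1}$. We impose no field equations, only a sign on the Einstein tensor $G$. The \emph{weak energy condition} is $G(X,X)\ge0$ for timelike $X$. It implies the \emph{null energy condition}, $\Ric(X,X)\ge0$ for null $X$.

For $n=3$ the Schwarzschild black hole has $2\kappa r=1$. Visser \cite{Vis92} observed that charge, scalar hair and surrounding matter always seem to lower this number. He proved that
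\begin{equation}\label{eq:visser}
T_H\le\frac1{\sqrt{4\pi|S|}},\qquad\text{that is,}\qquad 2\kappa r\le1,
\end{equation}
for static, spherically symmetric black holes under the weak energy condition, and he conjectured that the same behavior persists without spherical symmetry and staticity. The difficulty is that \eqref{eq:visser} is not a local statement about the horizon. The surface gravity depends on the normalization of $T$ at infinity, so information must be carried across an exterior which, for a rotating black hole, has no static slicing and in which $T$ need not be timelike. We know of no earlier proof of \eqref{eq:visser} for non-static black holes.

Our starting point is the recent work of Rocha de Farias \cite{Far26} on static Einstein--Maxwell spacetimes $-V^2dt^2+g_M$. Its main tool is the normal flow of surfaces with speed $V$, which goes back to \cite{Amb17,CLS24} and along which the mean curvature satisfies
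\begin{equation}\label{eq:static}
\partial_t(H/V)\le-|A|^2 .
\end{equation}
In \cite[Section~5]{Far26} this flow is written as the Hamiltonian flow of $V|p|$, and the case in which it preserves area is shown to determine the whole manifold. In \cite[Section~8]{Far26} a horizon is displaced along the first eigenfunction of its Jacobi operator and compared with area minimizers, which proves that the horizons of systems with strictly mean-convex ends are stable. Now $V|p|$ is the Killing energy of a light ray, and this notion survives when there is no static slice. We replace the flow by the light rays of unit Killing energy, and the area minimizer by the boundary of a causal past. If the quadratic term in \eqref{eq:static} is kept, stability becomes a sharp lower bound for the eigenvalue, and \eqref{eq:visser} follows.

\subsection{The temperature bound}

\begin{thmx}[Visser's conjecture]\label{thm:A}
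Let $(\M,g,T,\xi,S)$ be a four-dimensional stationary black hole satisfying the weak energy condition. Then
\[
2\kappa r\le1 .
\]
Equality holds for the Schwarzschild black hole. Conversely, if equality holds, then $\xi=T$ and $\D$ is isometric to the Schwarzschild exterior of mass $r/2$, with $T$ as its static Killing field.
\end{thmx}

The theorem applies separately to each component of the event horizon that satisfies (b). It requires no analyticity, no $t$--$\phi$ reflection symmetry and no rate of decay at infinity. In the case of equality, the vanishing of the matter and the connectedness of the horizon are conclusions.

\subsection{Angular momentum and charge}

We call a four-dimensional stationary black hole \emph{axisymmetric} if it has a Killing field $\Phi$ that generates a circle action of period $2\pi$, preserving $T$, $\xi$ and $S$ and effective on $S$. Let $J$ be the Komar angular momentum of $S$, see \eqref{eq:J}, and put $j=8\pi J/|S|$.

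\begin{thmx}[Rotating and charged horizons]\label{thm:B}
Let $(\M,g,T,\xi,S)$ be a four-dimensional stationary black hole satisfying the weak energy condition.
\begin{enumerate}
\item[(i)] If it is axisymmetric, then $|j|<1$ and
\[
2\kappa r\le2-\sqrt{1+3j^2}.
\]
\item[(ii)] Suppose that $G-8\pi T^F$ also satisfies the weak energy condition, where $T^F$ is the energy-momentum tensor of a Maxwell field $F$. If $Q_e$ and $Q_m$ are the electric and magnetic charges of $S$, then
\[
2\kappa r\le1-\frac{Q_e^2+Q_m^2}{r^2}.
\]
\end{enumerate}
\end{thmx}

Every subextremal Reissner--Nordstr\"om black hole attains equality in (ii). Item (i) is a finite-temperature form of the inequality $8\pi|J|<|S|$ of Hennig, Ansorg and Cederbaum \cite{HAC08}. It stays close to the Kerr value for all spins.

\begin{corollary}\label{cor:kerr}
In the situation of Theorem~\ref{thm:B}(i), let $\kappa_{\rm Kerr}$ be the surface gravity of the Kerr black hole with area $|S|$ and angular momentum $J$. Then
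\[
\frac{\kappa}{\kappa_{\rm Kerr}}\le\frac{3\sqrt{1+j^2}}{2+\sqrt{1+3j^2}}<\frac{3\sqrt2}4<1.061 .
\]
\end{corollary}

The middle expression is $1+O(j^4)$ as $j\to0$. We do not prove that it can be replaced by $1$; see Section~\ref{sec:final}.

\subsection{The eigenvalue bound}

Let $\lambda$ be the principal eigenvalue of the stability operator of $S$ as a marginally trapped surface, given in \eqref{eq:L}. Let $R_S$ be the scalar curvature of $S$, and let $\mu$ be $8\pi$ times the energy density on the horizon, defined in \eqref{eq:mu}.

\begin{thmx}[All dimensions]\label{thm:C}
Let $(\M,g,T,\xi,S)$ be a stationary black hole of dimension $n+1\ge4$ satisfying the null energy condition. Then
\[
\frac{(n-1)\kappa}{r}\le\lambda\le\frac1{|S|}\int_S\Bigl(\frac12R_S-\mu\Bigr).
\]
Both inequalities are equalities for the Schwarzschild--Tangherlini black holes.
\end{thmx}

In higher dimensions the integral of $R_S$ cannot be replaced by its value on a round sphere of the same area (Remark~\ref{rem:rings}).

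\subsection{Relation to previous work}

For static vacuum black holes with connected horizon, \eqref{eq:visser} is one of the two opposite inequalities in the uniqueness proofs of Israel and Robinson \cite{Isr67,Rob77}. The closest earlier results with general matter are the Willmore-type and isoperimetric inequalities of Borghini and Fogagnolo \cite{BF23} for static slices satisfying the null energy condition. They do not state a temperature bound, but the static case of \eqref{eq:visser} can be obtained by expanding their isoperimetric inequality at the horizon. Proposition~\ref{prop:willmore} below is a Lorentzian counterpart of their Willmore-type inequality. Its proof combines volume comparison, as in Wang's proof \cite{Wan23} of the inequality of \cite{AFM20}, with the causal argument of Penrose's singularity theorem \cite{Pen65}.

The local geometry of horizons that we use is known. The identity of Lemma~\ref{lem:identity} appears in \cite{ABL02,BF08}, and its relation to the stability operator of \cite{AMS08} was studied by Mars \cite{Mar12}. The inequality $8\pi|J|\le|S|$ was proved for stable axisymmetric marginally trapped surfaces in \cite{JRD11}. Gabach Cl\'ement, Reiris and Simon \cite{GRS15} sharpened it in the presence of a positive cosmological constant, and we apply their inequality with $\lambda$ in the role of that constant.

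These works assume the stability of the horizon, or relate it to other local conditions. What is new here is the global estimate $\lambda\ge(n-1)\kappa/r$ for stationary spacetimes, its equality case in Theorem~\ref{thm:A}, and the resulting bounds on the temperature of rotating black holes.

\subsection{Strategy and organization}

In Section~\ref{sec:prelim} we slide $S$ along the horizon, by an amount given by the principal eigenfunction, to a cross-section whose transverse null expansion is the constant $\lambda/\kappa$. The light rays leaving this cross-section all have unit energy with respect to $T$. Section~\ref{sec:models} lists the models. In Section~\ref{sec:front} we follow the rays into the past. They focus at least as much as in flat space, but they must still reach every point of the asymptotic region, and this forces $\lambda/\kappa\ge(n-1)/r$. Section~\ref{sec:proofs} deduces the theorems, Section~\ref{sec:final} collects open questions, and the Appendix proves the form of the inequality of \cite{GRS15} that we need.

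\section{Stationary black holes: general properties}\label{sec:prelim}

From now on the null energy condition is assumed.

\subsection{Conventions}
We write $\langle\cdot,\cdot\rangle=g$ and $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A \emph{cross-section} is a graph $S_h=\{\varphi_{h(y)}(y):y\in S\}$ with $h\in C^\infty(S)$. It is \emph{admissible} if $Z$ is tangent to it. Since $\xi$ is a Killing field normal to $\Hor$, the natural map $S\to S_h$ is an isometry. An admissible cross-section is moved to the same set by the flows of $\xi$ and of $T$. As $\D$ and $I^+(\E)$ are invariant under $T$, we have $\Hor\subset I^+(\E)\setminus\D$. Note also that $\E\subset\D$.

On a cross-section, $\ell$ denotes the null normal with $\langle\ell,\xi\rangle=1$, which is past-directed. We put $B(X,Y)=\langle\nabla_X\ell,Y\rangle$ for tangent vectors $X,Y$, and $\theta=\tr B$. On an admissible cross-section,
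\begin{equation}\label{eq:energy}
\langle\ell,T\rangle=1,\qquad\langle\xi,T\rangle=0 .
\end{equation}

\subsection{The energy conditions}

\begin{lemma}\label{lem:algebra}
Let $P$ be a symmetric bilinear form which is non-negative on null vectors. Let $k,k'$ be null vectors with $\langle k,k'\rangle=1$ and $P(k,k)=0$, and let $e$ be a unit vector orthogonal to both. Then
\[
P(k,e)=0\qquad\text{and}\qquad P(e,e)\ge P(k,k').
\]
If $P$ is also non-negative on timelike vectors, then $P(k,k')\le0$.
\end{lemma}

\begin{proof}
The value of $P$ on the null vector $k+\varepsilon e-\frac12\varepsilon^2k'$ is
\[
2\varepsilon P(k,e)+\varepsilon^2\bigl(P(e,e)-P(k,k')\bigr)+O(\varepsilon^3).
\]
Its value on $k-\varepsilon k'$, which is timelike for $\varepsilon>0$, is $-2\varepsilon P(k,k')+O(\varepsilon^2)$. Let $\varepsilon\to0$.
\end{proof}

If $\{e_A\}$ is an orthonormal basis of the orthogonal complement of such a pair $k,k'$, the scalar curvature equals $2\Ric(k,k')+\sum_A\Ric(e_A,e_A)$. Hence
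\begin{equation}\label{eq:trace}
-G(k,k')=\frac12\sum_A\Ric(e_A,e_A).
\end{equation}

\subsection{The horizon identity}

On $T\Hor$ the form $\langle\nabla_X\xi,Y\rangle$ is symmetric, because $\xi$ is normal, and antisymmetric, because $\xi$ is Killing. So it vanishes, and
\[
\nabla_X\xi=\omega(X)\,\xi\qquad(X\in T\Hor)
\]
for a $1$-form $\omega$ on $\Hor$. This form is invariant under $\varphi_v$, and $\omega(\xi)=\kappa$. The Raychaudhuri equation gives $\Ric(\xi,\xi)=0$ on $\Hor$, so $\Ric(\xi,X)=0$ for all $X\in T\Hor$ by Lemma~\ref{lem:algebra}. Therefore
\begin{equation}\label{eq:mu}
\mu=\frac12\sum_A\Ric(e_A,e_A)=-G(\xi,\ell),
\end{equation}
where $\{e_A\}$ is an orthonormal frame of a cross-section, does not depend on the cross-section and is constant along the orbits of $\xi$. Under the weak energy condition, Lemma~\ref{lem:algebra} gives $\mu\ge0$.

We also write $\omega$ for its restriction to a cross-section. In the axisymmetric case, the Komar angular momentum is, up to a choice of sign,
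\begin{equation}\label{eq:J}
J=\frac1{8\pi}\int_S\omega(\Phi).
\end{equation}

\begin{lemma}\label{lem:identity}
On every cross-section,
\[
\kappa\,\theta=\frac12R_S-\dv\omega-|\omega|^2-\mu .
\]
\end{lemma}

\begin{proof}
Let $X,Y$ be tangent to the cross-section. Then $\nabla_XY=\nabla^S_XY-B(X,Y)\xi$. The Killing identity $\nabla_X\nabla_Y\xi-\nabla_{\nabla_XY}\xi=\Rm(X,\xi)Y$ becomes
\[
\bigl((\nabla^S_X\omega)(Y)+\omega(X)\omega(Y)+\kappa B(X,Y)\bigr)\xi=\Rm(X,\xi)Y .
\]
Pairing with $\ell$ and tracing gives $\dv\omega+|\omega|^2+\kappa\theta=-\mathcal K$, where $\mathcal K=\sum_A\langle\Rm(e_A,\xi)\ell,e_A\rangle$. The second fundamental form takes values in the null line $\R\xi$, so it does not contribute to the Gauss equation. Hence $2\mu=\sum_A\Ric(e_A,e_A)=R_S+2\mathcal K$.
\end{proof}

\subsection{A cross-section of constant expansion}

The \emph{stability operator} of $S$ is
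\begin{equation}\label{eq:L}
L\psi=-\Delta_S\psi-2\langle\omega,d\psi\rangle+\Bigl(\frac12R_S-\dv\omega-|\omega|^2-\mu\Bigr)\psi .
\end{equation}
Since $S$ is closed and connected, $L$ has a real principal eigenvalue $\lambda$, whose eigenspace is one-dimensional and spanned by a positive function $\psi$ \cite[Section~4]{AMS08}.

\begin{proposition}\label{prop:section}
There is an admissible cross-section on which $\theta\equiv\lambda/\kappa$. On it,
\begin{equation}\label{eq:lambda}
\lambda=\frac12R_S-\dv\omega-|\omega|^2-\mu .
\end{equation}
In the axisymmetric case it is invariant under $\Phi$ and has the same angular momentum as $S$.
\end{proposition}

\begin{proof}
The form $\omega$ of $S_h$, pulled back to $S$, is $\omega+\kappa\,dh$. By Lemma~\ref{lem:identity}, the expansion of $S_h$ therefore satisfies $\kappa\theta=e^{-\kappa h}L(e^{\kappa h})$. Take $h=\kappa^{-1}\log\psi$.

An isometry of $\M$ that preserves $\xi$ and $S$ preserves $L$. It thus multiplies $\psi$ by a constant, which is $1$ because $\int_S\psi$ is preserved. So it preserves $h$ and $S_h$. This applies to the flows of $Z$ and of $\Phi$. Finally, \eqref{eq:J} is unchanged because $dh(\Phi)=0$.
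\end{proof}

Replacing $S$ by this cross-section changes none of the quantities $\kappa$, $r$, $\lambda$, $J$, $\int_SR_S$ and $\int_S\mu$.

\section{Standard models}\label{sec:models}

Table~\ref{tab:models} gives the surface gravity of the four-dimensional models in terms of the data of the horizon.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Black hole & $2\kappa r$ & Comparison\\
\hline
Schwarzschild & $1$ & equality in Theorems~\ref{thm:A} and~\ref{thm:B}\\
Reissner--Nordstr\"om & $1-(Q_e^2+Q_m^2)/r^2$ & equality in Theorem~\ref{thm:B}(ii)\\
Kerr & $(1-j^2)/\sqrt{1+j^2}$ & Corollary~\ref{cor:kerr}\\
\hline
\end{tabular}
\medskip
\caption{Four-dimensional models.}\label{tab:models}
\end{table}

In the usual parameters of the Kerr metric, $r^2=r_+^2+a^2$, $j=a/r_+$ and $\kappa=(r_+^2-a^2)/(2r_+r^2)$, which gives the last line. The Schwarzschild--Tangherlini black hole of dimension $n+1$ has $\kappa=(n-2)/(2r)$, $\omega=0$ and $\mu=0$. Thus all three expressions in Theorem~\ref{thm:C} equal $(n-1)(n-2)/(2r^2)$.

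\begin{remark}\label{rem:rings}
The literal analogue $2\kappa r\le n-2$ of \eqref{eq:visser} is false for $n=4$, even in vacuum. A thin black ring \cite{ER02} of thickness $\delta$ and radius $R\gg\delta$ has $\kappa\asymp\delta^{-1}$ and $|S|\asymp\delta^2R$, so $\kappa r$ is unbounded on this family.
\end{remark}

\section{The light front of a horizon}\label{sec:front}

In this section $S$ is an admissible cross-section on which $\theta$ is constant. We put
\[
\N=\partial J^-(S),\qquad\gamma_y(s)=\exp_y(s\ell)\quad(y\in S,\ s\ge0).
\]
Since $T$ and $\xi$ are Killing fields, \eqref{eq:energy} gives
\begin{equation}\label{eq:conserved}
\langle\dot\gamma_y,T\rangle=\langle\dot\gamma_y,\xi\rangle=1\qquad\text{along }\gamma_y .
\end{equation}

We use the following facts from causality theory \cite[Chapters~10 and~14]{ONe83}. For compact sets $K,K'$ in a globally hyperbolic spacetime, $J^\pm(K)$ is closed and $J^+(K)\cap J^-(K')$ is compact. No future- or past-inextendible causal curve remains in a compact set. The set $\N=J^-(S)\setminus I^-(S)$ is achronal. A past-directed causal curve from $S$ to a point of $\N\setminus S$ lies in $\N$, and it is an unbroken null geodesic normal to $S$, with no focal point before its endpoint.

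\subsection{Focusing}

Let $\mathsf a(s,y)$ be the area density of the map $y\mapsto\gamma_y(s)$ with respect to the area measure of $S$.

\begin{lemma}\label{lem:focus}
If $\gamma_y(s)\in\N$, then $1+\frac{\theta s}{n-1}\ge0$ and
\[
\mathsf a(s,y)\le\Bigl(1+\frac{\theta s}{n-1}\Bigr)^{n-1}.
\]
If $\theta>0$, the quotient of the left side by the right side is non-increasing in $s$ as long as $\gamma_y(s)\in\N$.
\end{lemma}

\begin{proof}
There is no focal point on $[0,s)$. On this interval the Raychaudhuri equation for $z=\mathsf a^{1/(n-1)}$ reads
\begin{equation}\label{eq:ray}
z''=-\frac{z}{n-1}\bigl(|\mathring B|^2+\Ric(\dot\gamma_y,\dot\gamma_y)\bigr)\le0,
\end{equation}
where $\mathring B$ is the shear. Moreover $z(0)=1$ and $z'(0)=\theta/(n-1)$. Both assertions follow from the concavity of $z$.
\end{proof}

In a static spacetime, the $\gamma_y$ project to the trajectories of the flow with speed $V$, the expansion is $H/V$, and \eqref{eq:ray} corresponds to \eqref{eq:static}.

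\subsection{The front in the asymptotic region}

\begin{lemma}\label{lem:graph}
For each $x$ with $|x|>R_0$, the line $\R\times\{x\}\subset\E$ meets $\N$ in exactly one point $(-\tau(x),x)$. This point is of the form $\gamma_y(s)$.
\end{lemma}

\begin{proof}
Since $T$ is timelike on $\E$ and $\{|x|>R_0\}$ is connected, every point of $\E$ lies in the chronological future of some point of the given line. As $S\subset I^+(\E)$, it follows that $(t,x)\in I^-(S)$ for all sufficiently negative $t$.

The line is future-inextendible: an orbit of $T$ can converge only to a zero of $T$, whereas $\langle T,T\rangle$ is a non-zero constant on it. If the whole line lay in $J^-(S)$, its future half would stay in the compact set $J^+((0,x))\cap J^-(S)$, which is impossible. So $\{t:(t,x)\in J^-(S)\}$ is an interval $(-\infty,-\tau(x)]$. Its endpoint gives a point of $\N$, and the earlier points lie in $I^-(S)$.

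This point is reached from $S$ by a past-directed null geodesic with initial velocity $\ell$ or $-\xi$. In the second case the velocity would remain orthogonal to $T$, by \eqref{eq:energy}. A null vector cannot be orthogonal to $T$ in $\E$.
\end{proof}

Let $\varepsilon\in(0,1)$. By condition (a), there is $R_\varepsilon>R_0$ such that the following statements hold in $\{|x|\ge R_\varepsilon\}$. Curves with $|\dot t|=(1+\varepsilon)|\dot x|\neq0$ are timelike. Past-directed null vectors $(\dot t,\dot x)$ whose inner product with $T$ is $1$ satisfy
\begin{equation}\label{eq:speed}
(1+\varepsilon)^{-1}\le-\dot t\le2,\qquad|\dot x|\le2 .
\end{equation}
The first statement shows that $\tau$ is $(1+\varepsilon)$-Lipschitz along paths in this region. In particular, $\tau(x)\le(1+\varepsilon)|x|+C$ there, and for $R\ge R_\varepsilon$ the set $K_R=\N\cap\{|x|=R\}$ is compact. Define
\[
\mathcal P_R=\{(s,y):\gamma_y(s)\in K_R\},\qquad S^R=\{y\in S:(s,y)\in\mathcal P_R\text{ for some }s\}.
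\]

\begin{lemma}\label{lem:affine}
Let $R\ge R_\varepsilon$. Then $\mathcal P_R$ and $S^R$ are compact. There is a constant $C$, depending on $\varepsilon$ and $R$, such that whenever $\gamma_y(s)=(t,x)\in\N$ and $|x|\ge R$, we have
\[
y\in S^R\qquad\text{and}\qquad s\le(1+\varepsilon)^2|x|+C .
\]
\end{lemma}

\begin{proof}
Let $(s_i,y_i)\in\mathcal P_R$. After passing to a subsequence, $y_i\to y$ and $s_i\to s_*\in[0,\infty]$. The segments $\gamma_{y_i}([0,s_i])$ lie in the compact set $\mathcal C=J^+(K_R)\cap J^-(S)$. Let $[0,s_+)$ be the maximal interval of existence of $\gamma_y$. If $s_+\le s_*$, continuous dependence on the initial data shows that the past-inextendible geodesic $\gamma_y$ stays in $\mathcal C$, which is impossible. So $s_*<s_+$, and $(s_*,y)\in\mathcal P_R$. This proves compactness.

Now let $\gamma_y(s)=(t,x)\in\N$ with $|x|>R$; the case $|x|=R$ is covered by compactness. Let $(s',s]$ be the maximal interval ending at $s$ on which $\gamma_y$ lies in $\{|x|>R\}$. By \eqref{eq:conserved} and \eqref{eq:speed}, the coordinates of $\gamma_y$ have bounded derivatives on this interval. Since $\gamma_y(0)\notin\E$, it follows that $\gamma_y(s')$ lies on the cylinder $\{|x|=R\}$. Thus $(s',y)\in\mathcal P_R$, so that $s'$ and the time coordinate $t'$ of $\gamma_y(s')$ are bounded independently of $(s,y)$. Finally, \eqref{eq:speed} gives
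\[
s-s'\le(1+\varepsilon)(t'-t)=(1+\varepsilon)\bigl(t'+\tau(x)\bigr)\le(1+\varepsilon)^2|x|+C .\qedhere
\]
\end{proof}

\subsection{The lower bound for the expansion}

\begin{proposition}\label{prop:willmore}
We have $\theta\ge(n-1)/r$. If equality holds, then every $\gamma_y$ is defined on $[0,\infty)$, lies in $\N$, and contains points of $\E$ with arbitrarily large $|x|$. Moreover, $\mathsf a(s,y)=(1+s/r)^{n-1}$, and both $\mathring B$ and $\Ric(\dot\gamma_y,\dot\gamma_y)$ vanish along every $\gamma_y$.
\end{proposition}

\begin{proof}
Consider the $n$-form $\iota_T\,dv_g$. The variation fields of $\gamma_y$ with respect to $y$ are orthogonal to the null vector $\dot\gamma_y$. Hence the pullback of this form by $(s,y)\mapsto\gamma_y(s)$ has density $|\langle\dot\gamma_y,T\rangle|\,\mathsf a=\mathsf a$ with respect to $ds\,dy$, where $dy$ is the area measure of $S$. On $\E$ the form equals $\pm\sqrt{-\det g}\;dx^1\wedge\dots\wedge dx^n$, and its coefficient does not depend on $t$.

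Fix $\varepsilon$ and $R\ge R_\varepsilon$, and let $R'>R$. By Lemma~\ref{lem:graph}, every $x$ with $R\le|x|\le R'$ is the spatial coordinate of a point $\gamma_y(s)\in\N$. The area formula and Lemma~\ref{lem:affine} give
\begin{equation}\label{eq:volume}
\int_{R\le|x|\le R'}\sqrt{-\det g}\;dx\le\int_{S^R}\int_{I_y}\mathsf a(s,y)\,ds\,dy,
\end{equation}
where $I_y$ is the set of $s\in[0,(1+\varepsilon)^2R'+C]$ for which $\gamma_y(s)$ is defined and lies in $\N$.

As $R'\to\infty$, the left side is asymptotic to $|\Sph^{n-1}|(R')^n/n$. If $\theta\le0$, Lemma~\ref{lem:focus} bounds the right side by a linear function of $R'$, a contradiction. So $\theta>0$. Inserting Lemma~\ref{lem:focus}, dividing by $(R')^n/n$ and letting $R'\to\infty$, we obtain
\[
|\Sph^{n-1}|\le(1+\varepsilon)^{2n}\Bigl(\frac\theta{n-1}\Bigr)^{n-1}|S^R| .
\]
By Lemma~\ref{lem:affine}, the compact sets $S^R$ decrease as $R\to\infty$. Let $S^\infty$ be their intersection. Letting first $R\to\infty$ and then $\varepsilon\to0$ gives
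\[
|\Sph^{n-1}|\le\Bigl(\frac\theta{n-1}\Bigr)^{n-1}|S^\infty| .
\]
Since $|S^\infty|\le|S|=|\Sph^{n-1}|r^{n-1}$, this proves the inequality.

Suppose that $\theta=(n-1)/r$. Then the closed set $S^\infty$ has full measure, so $S^\infty=S$. Every $\gamma_y$ therefore reaches all large cylinders while remaining in $\N$. By \eqref{eq:speed}, the parameters at which it does so tend to infinity. Thus $\gamma_y$ is defined on $[0,\infty)$ and lies in $\N$.

Put $q(s,y)=\mathsf a(s,y)(1+s/r)^{1-n}\le1$ and fix $s_0\ge0$. By Lemma~\ref{lem:focus}, $\mathsf a(s,y)\le q(s_0,y)(1+s/r)^{n-1}$ for $s\ge s_0$. Using this in \eqref{eq:volume} and taking the same limits, we get
\[
|\Sph^{n-1}|\le r^{1-n}\int_Sq(s_0,y)\,dy .
\]
Hence $q(s_0,\cdot)\equiv1$. So $z$ is linear in $s$, and \eqref{eq:ray} gives the last assertion.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}}\label{sec:proofs}

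We replace $S$ by the cross-section of Proposition~\ref{prop:section}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:willmore} gives $\lambda/\kappa=\theta\ge(n-1)/r$. Integrating \eqref{eq:lambda} gives
\begin{equation}\label{eq:integrated}
\lambda|S|=\int_S\Bigl(\frac12R_S-|\omega|^2-\mu\Bigr),
\end{equation}
which implies the upper bound. The models were checked in Section~\ref{sec:models}.
\end{proof}

Now let $n=3$ and assume the weak energy condition, so that $\mu\ge0$. Since $\lambda>0$, \eqref{eq:integrated} and the Gauss--Bonnet theorem show that the orientable surface $S$ is a sphere, and
\begin{equation}\label{eq:main}
2\kappa r\le\lambda r^2=1-\frac1{4\pi}\int_S\bigl(|\omega|^2+\mu\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The inequality follows from \eqref{eq:main}. Suppose that $2\kappa r=1$. Then $\omega=0$ and $\mu=0$ on $S$, and $\lambda=r^{-2}$. By \eqref{eq:lambda}, the metric of $S$ is $r^2\sigma$, where $\sigma$ is a round metric of curvature $1$. Moreover $\theta=2/r$, so the equality case of Proposition~\ref{prop:willmore} applies.

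\emph{Step 1: coordinates.} Define
\[
\Xi:\R\times[r,\infty)\times S\to\M,\qquad\Xi(v,\rho,y)=\varphi_v\bigl(\gamma_y(\rho-r)\bigr).
\]
The rays are shear-free and $\mathsf a=\rho^2/r^2$, so the metric induced on $\{(v,\rho)\}\times S$ is $\rho^2\sigma$. The vector $\partial_\rho$ is null and orthogonal to these surfaces, and $\langle\partial_\rho,\partial_v\rangle=1$ by \eqref{eq:conserved}. Therefore
\begin{equation}\label{eq:bondi}
\Xi^*g=2\,dv\,d\rho-U\,dv^2+\rho^2\sigma_{AB}(dy^A+\beta^Adv)(dy^B+\beta^Bdv),
\end{equation}
where $U$ and $\beta$ depend only on $(\rho,y)$. In particular $\Xi$ is a local diffeomorphism. At $\rho=r$ the field $\partial_v=\xi$ is null and normal to $S$, so $U=0$ and $\beta=0$ there. Also, at $\rho=r$,
\[
0=\omega(\partial_A)=\tfrac12\,d\xi^\flat(\partial_A,\partial_\rho)=-\tfrac12r^2\sigma_{AB}\,\partial_\rho\beta^B .
\]

\emph{Step 2: the metric.} We know that $\Ric(\partial_\rho,\partial_\rho)=0$, so $\Ric(\partial_\rho,\partial_A)=0$ by Lemma~\ref{lem:algebra}. The metric \eqref{eq:bondi} is in Bondi form (see \cite{MW16}), and
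\[
\Ric(\partial_\rho,\partial_A)=\frac1{2\rho^2}\,\partial_\rho\bigl(\rho^4\sigma_{AB}\,\partial_\rho\beta^B\bigr).
\]
The initial conditions of Step~1 give $\beta\equiv0$. With $\beta=0$ one has
\[
\Ric(\partial_A,\partial_B)=\bigl(1-\partial_\rho(\rho U)\bigr)\sigma_{AB},\qquad\Ric(\partial_\rho,\partial_v)=-\frac1{2\rho}\,\partial_\rho^2(\rho U).
\]
Put $m=\rho^{-2}(1-\partial_\rho(\rho U))$, $k=\partial_\rho$ and $k'=\partial_v+\frac12U\partial_\rho$. Then $k,k'$ are null and $\langle k,k'\rangle=1$. For a unit vector $e$ tangent to the spheres, the formulas above read
\[
\Ric(e,e)=m,\qquad\Ric(k,k')=m+\tfrac12\rho\,\partial_\rho m .
\]
Lemma~\ref{lem:algebra} for $P=\Ric$ gives $\partial_\rho m\le0$. The same lemma for $P=G$, together with \eqref{eq:trace}, gives $m\ge0$. Since $m=\mu=0$ at $\rho=r$, we conclude that $m\equiv0$. As $U=0$ at $\rho=r$, it follows that $U=1-r/\rho$. So $\Xi^*g$ is the Schwarzschild metric of mass $r/2$ in ingoing Eddington--Finkelstein coordinates.

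\emph{Step 3: the horizon does not rotate.} The flow of $Z$ preserves $S$, $\xi$ and $\ell$. In our coordinates this means that $Z=Z^A(y)\partial_A$. Hence
\[
\langle T,T\rangle=-1+\frac r\rho+\rho^2|Z|_\sigma^2 .
\]
Along each $\gamma_y$ there is a sequence $\rho_i\to\infty$ on which $|x|\to\infty$, and therefore $\langle T,T\rangle\to-1$. So $Z$ vanishes on the image of $\Xi$. A Killing field that vanishes on an open set vanishes identically, and thus $\xi=T$.

\emph{Step 4: $\Xi$ is injective on $X=\{\rho>r\}$.} Suppose that two points of $X$ have the same image. The value of $\langle T,T\rangle$ shows that they have the same $\rho$. A timelike orbit of $T$ meets the achronal set $\N$ at most once, so they have the same $v$. It remains to exclude $\gamma_y(s)=\gamma_{y'}(s)$ with $y\neq y'$. The two velocities at this point would be different, and by \eqref{eq:conserved} they would not be proportional. Following $\gamma_{y'}$ up to this point and $\gamma_y$ afterwards would give a broken causal curve from $S$ to a point of $\N$, which is impossible.

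\emph{Step 5: $\Xi(X)=\D$.} Some orbit of $\partial_v$ in $X$ is mapped into $\E$. In the Schwarzschild exterior $X$, every point lies both in the chronological future and in the chronological past of this orbit. So $\Xi(X)\subset\D$.

Conversely, let $p\in\D$, and choose $p_\pm\in\E$ with $p\in I^+(p_-)\cap I^-(p_+)$. By Lemma~\ref{lem:graph}, a point $(t,x)\in\E$ belongs to $J^-(\varphi_v(S))$ exactly when $v\ge t+\tau(x)$. Applying this to $p_\pm$, we see that the closed set $\{v:p\in J^-(\varphi_v(S))\}$ is non-empty and bounded below. Since $\D$ and $\Xi(X)$ are invariant under the flow, we may assume that its minimum is $0$. Then $p\in\N\setminus S$, so $p$ lies on a null geodesic starting at some $y\in S$ with velocity $\ell$ or $-\xi$.

In the first case $p\in\Xi(X)$. In the second case the geodesic begins with the half-orbit $\{\varphi_v(y):v\le0\}\subset\Hor$. As $p\notin\Hor$, the point $p$ lies beyond this entire half-orbit. Then $p\in J^-(\varphi_v(S))$ for all $v\le0$, contradicting the minimality. Hence $\Xi:X\to\D$ is an isometry, and it carries $\partial_v$ to $T$.
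\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Write $\omega=\omega'+\omega''$, where $\omega'(\Phi)=0$ and $\omega''$ is proportional to $\Phi^\flat$ away from the two poles. Let $\alpha$ be a smooth $\Phi$-invariant function on $S$, and let $K$ be the Gaussian curvature. Multiply \eqref{eq:lambda} by $\alpha^2$ and integrate by parts. Since $\mu\ge0$ and
\[
2\alpha\langle d\alpha,\omega\rangle-\alpha^2|\omega'|^2=2\alpha\langle d\alpha,\omega'\rangle-\alpha^2|\omega'|^2\le|d\alpha|^2,
\]
we obtain
\begin{equation}\label{eq:rayleigh}
\lambda\int_S\alpha^2\le\int_S\Bigl(|d\alpha|^2+\bigl(K-|\omega''|^2\bigr)\alpha^2\Bigr).
\end{equation}

In area coordinates, the metric of the axisymmetric sphere $S$ is
\[
r^2\bigl(f^{-1}d\zeta^2+f\,d\phi^2\bigr),\qquad\zeta\in[-1,1],\quad\Phi=\partial_\phi .
\]
Here $f$ is smooth on $[-1,1]$ and positive inside, $f(\pm1)=0$, $f'(\pm1)=\mp2$, and $K=-f''/(2r^2)$. The function $w=\omega(\Phi)$ is smooth in $\zeta$ and vanishes at $\pm1$. Moreover $|\omega''|^2=w^2/(r^2f)$ and, by \eqref{eq:J}, $j=\frac12\int_{-1}^1w\,d\zeta$. So \eqref{eq:rayleigh} is the hypothesis of Proposition~\ref{prop:GRS} with $\Lambda=\lambda r^2>0$. That proposition and \eqref{eq:main} give $|j|<1$ and
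\[
2\kappa r\le\lambda r^2\le2-\sqrt{1+3j^2}.
\]

(ii) Here we work on the cross-section on which the charges are computed; $\int_S\mu$ is the same on all cross-sections. The forms $8\pi T^F$ and $P=G-8\pi T^F$ are non-negative on null vectors, and their sum vanishes on $(\xi,\xi)$. So $P(\xi,\xi)=0$, and Lemma~\ref{lem:algebra} gives $P(\xi,\ell)\le0$. Consequently
\[
\mu\ge-8\pi T^F(\xi,\ell)=E_\perp^2+B_\perp^2,
\]
where $E_\perp=F(\xi,\ell)$ and $B_\perp=F(e_1,e_2)$. Up to sign, the integrals of these two functions are $4\pi Q_e$ and $4\pi Q_m$. The Cauchy--Schwarz inequality gives $\int_S\mu\ge4\pi(Q_e^2+Q_m^2)/r^2$, and \eqref{eq:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kerr}]
The Kerr black hole in question exists because $|j|<1$. Put $\eta=\sqrt{1+3j^2}\in[1,2)$, so that $2-\eta=3(1-j^2)/(2+\eta)$. Dividing by the last line of Table~\ref{tab:models} gives the first inequality. The square of the bound is $3(2+\eta^2)/(2+\eta)^2$. This is strictly increasing on $[1,2]$ and equals $9/8$ at $\eta=2$.
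\end{proof}

\section{Final remarks}\label{sec:final}

\emph{Subextremality.} By Proposition~\ref{prop:section} and Theorem~\ref{thm:C}, the horizon has a cross-section whose future-directed transverse null expansion is at most $-(n-1)/r$. Thus, under the null energy condition, the local subextremality condition of \cite{BF08} follows from $\kappa>0$ and asymptotic flatness.

\emph{Open problems.}
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=4pt,topsep=4pt]
\item Is Kerr the hottest black hole of given area and angular momentum? In other words, can the factor in Corollary~\ref{cor:kerr} be replaced by $1$? Our argument does not reach this, because Proposition~\ref{prop:willmore} discards the shear of the light front.
\item Theorem~\ref{thm:B} treats rotation and charge separately. The inequality of Bryden and Khuri \cite{BK17} suggests a joint bound that is exact for all extreme Kerr--Newman horizons.
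\item Classify the stationary black holes with $\lambda=(n-1)\kappa/r$. By Proposition~\ref{prop:willmore} they carry a shear-free congruence, and they include the Reissner--Nordstr\"om black holes.
\end{enumerate}

\appendix
\section{The principal eigenvalue of a rotating sphere}\label{app:GRS}

The inequality below is that of Gabach Cl\'ement, Reiris and Simon \cite{GRS15}, who state it for stable marginally trapped surfaces in spacetimes with a positive cosmological constant. We need it under the eigenvalue hypothesis alone, so we include a proof. It uses convexity along geodesics of the hyperbolic plane, as in \cite{SZ13,BK17}.

\begin{proposition}\label{prop:GRS}
Let $f,w\in C^\infty([-1,1])$, with $f>0$ on $(-1,1)$, $f(\pm1)=w(\pm1)=0$ and $f'(\pm1)=\mp2$. Put $j=\frac12\int_{-1}^1w$. Suppose that, for some $\Lambda>0$,
\begin{equation}\label{eq:hyp}
\Lambda\int_{-1}^1\alpha^2\le\mathcal Q_{f,w}(\alpha):=\int_{-1}^1\Bigl(f\alpha'^2-\frac12f''\alpha^2-\frac{w^2}f\alpha^2\Bigr)
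\end{equation}
for all $\alpha\in C^\infty([-1,1])$. Then $|j|<1$ and $\Lambda\le2-\sqrt{1+3j^2}$.
\end{proposition}

\begin{proof}
We may assume that $j\ge0$. It suffices to prove the bound on $\Lambda$ when $j\le1$. Indeed, if $j\ge1$, then \eqref{eq:hyp} also holds for $w/j$, and the bound would give $\Lambda\le0$.

\emph{The model.} Choose $b\in[0,1]$ with $j=2\sqrt b/(3-b)$, and set
\[
\Gamma=1+b\zeta^2,\qquad f_0=\frac{(1-\zeta^2)\bigl(3+b+b(1-b)\zeta^2\bigr)}{(3-b)\,\Gamma},\qquad w_0=\frac{\sqrt b\,f_0}{\Gamma},\qquad\Lambda_0=\frac{3(1-b)}{3-b}.
\]
These data describe an extreme Kerr--de Sitter horizon. We have $\Lambda_0=2-\sqrt{1+3j^2}\ge0$ and $f_0'(\pm1)=\mp2$, and substitution shows that
\begin{equation}\label{eq:ode}
(\Gamma f_0')'+\frac{4bf_0}\Gamma+2\Lambda_0\Gamma=0 .
\end{equation}
Integrating \eqref{eq:ode} gives $\frac12\int w_0=j$; for $b=0$ this is trivial. Since $\alpha_0=\sqrt\Gamma$ satisfies $\alpha_0''=b\,\Gamma^{-3/2}$, equation \eqref{eq:ode} can also be written as
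\[
-(f_0\alpha_0')'-\frac12f_0''\alpha_0-\frac{w_0^2}{f_0}\alpha_0=\Lambda_0\alpha_0 .
\]
In particular $\mathcal Q_{f_0,w_0}(\alpha_0)=\Lambda_0\int\alpha_0^2$.

\emph{The test function.} Let $u=\Gamma f_0$ and $\alpha=\sqrt{u/f}$. Then $\alpha$ is smooth on $[-1,1]$, and $\alpha(\pm1)^2=1+b$. Put $Y(\zeta)=2\int_{-1}^\zeta w$, and regard $\Psi=(Y,f)$ as a curve in the hyperbolic plane with metric $(dY^2+df^2)/f^2$. Define $Y_0$ and $\Psi_0$ in the same way from $w_0$ and $f_0$. Integrating the term with $f''$ by parts, we find
\[
\mathcal Q_{f,w}(\alpha)-\Lambda_0\int\alpha^2=2(1+b)+\int\Bigl(\frac{u'^2}{4u}-u\,\mathsf e(\Psi)\Bigr),\qquad\mathsf e(\Psi)=\frac14|\Psi'|^2+\frac{\Lambda_0}f,
\]
where the last integrand is bounded. The same formula holds for $(f_0,w_0)$, and then its left side vanishes. Subtracting and using \eqref{eq:hyp} gives
\begin{equation}\label{eq:difference}
(\Lambda-\Lambda_0)\int\alpha^2\le-\int u\,\bigl(\mathsf e(\Psi)-\mathsf e(\Psi_0)\bigr).
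\end{equation}

\emph{Convexity.} The Euler--Lagrange equations of $\int u\,\mathsf e$ are
\[
\Bigl(\frac{uY'}{f^2}\Bigr)'=0,\qquad\Bigl(\frac{uf'}f\Bigr)'+\frac{uY'^2}{f^2}+\frac{2\Lambda_0u}f=0 .
\]
The curve $\Psi_0$ solves the first because $uY_0'/f_0^2=2\sqrt b$, and it solves the second by \eqref{eq:ode}.

On $(-1,1)$, let $W=\exp_{\Psi_0}^{-1}\Psi$ and $\Psi_t=\exp_{\Psi_0}(tW)$. For fixed $\zeta$, the field $t\mapsto\partial_\zeta\Psi_t$ is a Jacobi field, so its squared norm is convex in $t$. The function $1/f$ is convex on the hyperbolic plane, and $\Lambda_0\ge0$. Hence $\mathsf e(\Psi_t)$ is convex in $t$, and
\[
u\,\bigl(\mathsf e(\Psi)-\mathsf e(\Psi_0)\bigr)\ge u\,\frac{d}{dt}\Big|_{t=0}\mathsf e(\Psi_t)=\frac12\bigl(u\langle\Psi_0',W\rangle\bigr)',
\]
where the equality uses the Euler--Lagrange equations.

The function $u|\Psi_0'|=\Gamma\sqrt{f_0'^2+4w_0^2}$ is bounded. The functions $Y-Y_0$ and $f-f_0$ vanish at $\zeta=\pm1$ together with their first derivatives. Therefore
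\[
\cosh|W|=1+\frac{(Y-Y_0)^2+(f-f_0)^2}{2ff_0}\longrightarrow1\qquad\text{as }\zeta\to\pm1 .
\]
So $u\langle\Psi_0',W\rangle$ tends to zero at both endpoints, and the right side of \eqref{eq:difference} is non-positive. Thus $\Lambda\le\Lambda_0$.
\end{proof}

\end{document}
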